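\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\let\hat\widehat
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\col{\mathrm{col}}
\def\interior{\mathrm{int}\,}

\begin{document}

\title{Uniform Asymptotic Inference After Model Selection: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{trtw2018} studied the truncated Gaussian statistic for inference
after forward stepwise, least angle, or lasso selection. Their main
theorem says that in fixed dimension this statistic is asymptotically
pivotal, uniformly over a class of nonnormal error distributions. We
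derive the theorem, in its conditional and unconditional forms, from the
central limit theorem and one elementary inequality for convex sets. The
argument uses no continuity property of the statistic and no conditional
limit theorem, and it gives a finite-sample bound. We also correct the
statement. As printed, it claims uniformity over all centered error
distributions with a given variance, and this is false. We prove it for
every class in which the squared errors are uniformly integrable, and we
show that it holds for no other class.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Conditioning on the selection event has become a standard way to obtain
valid inference after model selection, following \citet{lee2016},
\citet{ttlt2016}, and \citet{fithian2014}. This paper concerns the
robustness of that approach to nonnormal errors. We observe a fixed
predictor matrix $X\in\R^{n\times d}$ and a response
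\begin{equation}
\label{eq:model}
Y=\theta+\epsilon,
\end{equation}
where $\theta\in\R^n$ is unknown and $\epsilon_1,\ldots,\epsilon_n$ are
i.i.d.\ from a distribution $F$ with mean zero and known variance
$\sigma^2>0$. A model is chosen by $k$ steps of forward stepwise regression
(FS), least angle regression (LAR), or the lasso path. When $F$ is
normal, the {\it truncated Gaussian} (TG) statistic of \citet{ttlt2016}
is an exact pivot for a contrast $v^T\theta$, given the chosen model.
\citet{trtw2018}, hereafter TRTW, address nonnormal $F$ in their Theorem
7. It says that with $d$ fixed, the TG p-values and confidence intervals
are uniformly asymptotically valid, both conditionally on the model and
unconditionally.

Their proof writes the selection event and the pivot as functions of a
``master statistic''. It then establishes continuity of the pivot, proves
a conditional central limit theorem, and combines a uniform continuous
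mapping theorem with the exact result for normal errors. One observation
replaces these steps. The TG statistic $T$ is a ratio: among the Gaussian
mass on a chord of the selection region, it is the fraction lying beyond
the data point. This ratio is unstable when the chord is short. But once
we clear the denominator, the inequality $T\le t$ is {\it linear} in the
two masses. By Fubini's theorem, the effect of a small perturbation then
integrates to the Gaussian measure of a thin shell around the boundary of
the region, and this is small for every convex set.

\subsection{Uniform convergence}
\label{sec:uniform}

We measure closeness to normality by a single number. Let $\gamma$ be the
standard Gaussian measure on $\R^d$, and let $S^\delta$ be the set of
points at Euclidean distance less than $\delta$ from $S$. For a random
vector $Z\in\R^d$, set
\begin{equation}
\label{eq:prokhorov}
\rho(Z)=\inf\Big\{\delta>0 \;:\; \P(Z\in S)\le\gamma(S^\delta)+\delta
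\text{ for all Borel $S\subseteq\R^d$}\Big\}.
\end{equation}
This is the Prokhorov distance from the law of $Z$ to $\gamma$. It is
unchanged by orthogonal transformations of $Z$. We use two textbook facts.
First, $\rho(Z_n)\to0$ if and only if $Z_n$ converges in distribution to
$\gamma$ \citep[Theorem 6.8]{billingsley1999}. The second is the
Lindeberg--Feller theorem \citep[Proposition 2.27]{vdv1998}: if for each
$n$ the vectors $\xi_1,\ldots,\xi_n\in\R^d$ are independent and centered,
with covariances summing to the identity, and
\begin{equation}
\label{eq:lindeberg}
\lim_{n\to\infty}\;\sum_{i=1}^n
\E\Big(\|\xi_i\|^2\,1\{\|\xi_i\|>c\}\Big)=0
\quad\text{for all $c>0$},
\end{equation}
then $\sum_i\xi_i$ converges in distribution to $\gamma$.

\subsection{Summary of main results}

The paper contains three results.

\begin{enumerate}
\item For any closed convex selection region in $\R^d$ and any random
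  vector $Z$, the law of the TG statistic, weighted by the probability of
  selection, is within $7d\,\rho(Z)$ of uniform (Lemma \ref{lem:key} in
  Section \ref{sec:chords}).

\item The theorem of TRTW follows by applying the central limit theorem to
  the errors (Theorem \ref{thm:pivot} in Section \ref{sec:asymptotics}).
  Its unconditional part turns out to need no restriction on $\theta$.

\item We assume that the squared errors are uniformly integrable over the
  class in question, a condition that TRTW omit. Their statement is false
  without it, and no weaker condition suffices (Theorem
  \ref{thm:negative} in Section \ref{sec:negative}).
\end{enumerate}

\subsection{Related work}

The closest work is TRTW, who credit the conditional part of their theorem
to Jelena Markovic. Their observation that selection depends on $Y$ only
through $X^TY$ is our starting point as well. \citet{markovic2017} give a
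general asymptotic result for affine selection events with convergent
constraints, and \citet{freidling2021} use the continuous mapping approach
for another selection procedure. \citet{tian2017} allow $d$ to grow. They
smooth the pivot and compare with the Gaussian case, under assumptions on
the width and location of the truncation interval. \citet{akm2024} prove
uniform validity after selecting a maximizer, and they too weight the
conditional error by the probability of selection. \citet{mccloskey2020}
obtains uniform unconditional coverage for hybrid intervals without
bounding the scaled parameters.

The tools we use are classical. Enclosing a set between inner and outer
approximations goes back at least to the uniformity theorems of
\citet{rao1962} and \citet{billingsley1967}. Lemma \ref{lem:shell} is a
crude form of a well-known shell estimate; see \citet{ball1993} for a much
better dependence on $d$. Uniform integrability is the usual hypothesis for
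a uniform central limit theorem, as in \citet{romano2012}. In selective
inference, \citet{rasines2023} and \citet{perry2026} use normal
approximation over convex sets for randomized procedures. Such
approximations do not apply directly here, since the rejection region of
the TG test need not be convex. Our contribution is the chord comparison in
Lemma \ref{lem:key}, which we have not seen elsewhere.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $e_j$ for the $j$th standard
basis vector, $\col(X)$ for the column space of $X$, and
$x_1,\ldots,x_n$ for its rows. The standard normal law on $\R$ is
$\gamma_1$, with distribution function $\Phi$. Vector inequalities are
componentwise. The integers $d$ and $k$ are fixed, while $X$, $\theta$, and
the contrasts may change with $n$. Numbered results of TRTW refer to the
arXiv version of their paper. All proofs are in the appendix.

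\section{Selective inference}
\label{sec:inference}

This section recalls the definitions needed to state the theorem.

\subsection{Model selection}

As in TRTW, the selected model $\hat M(y)$ is the record of the decisions
made in $k$ steps on the response $y$: the active sets, the signs, and, for
LAR and the lasso, some auxiliary comparisons. It lies in a finite set
$\cM$ that depends only on $d$ and $k$. The record is designed so that each
of its values is described by linear inequalities \citep[Section
4]{ttlt2016}. Thus for $M\in\cM$ there is a matrix $Q_M$ with
\begin{equation}
\label{eq:cone}
\interior\Pi_M\subseteq\{y:\hat M(y)=M\}\subseteq\Pi_M,
\qquad\text{where }\Pi_M=\{y:Q_My\ge0\}.
\end{equation}
This form allows any measurable rule for breaking ties.

The only further property we need is that {\it the rows of $Q_M$ lie in
$\col(X)$}. It can be read off the algorithms. Given the earlier decisions,
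with current active set $A$, each procedure compares linear combinations of
the residual inner products $X_j^T(y-X_A(X_A^TX_A)^{-1}X_A^Ty)$ and the
least squares coefficients $(X_A^TX_A)^{-1}X_A^Ty$. The weights are fixed
by $X$ and the earlier decisions, so each such combination is a linear
function of $X^Ty$.

\subsection{The truncated Gaussian pivot}

By a {\it contrast} we mean a nonrandom unit vector $v\in\col(X)$. This
includes the normalized regression contrasts treated by TRTW, which are the
unit vectors proportional to $X_A(X_A^TX_A)^{-1}e_j$. For $y\in\Pi_M$, the
line through $y$ in direction $v$ meets $\Pi_M$ in a chord,
\begin{equation}
\label{eq:chord}
\big\{r\in\R : y+(r-v^Ty)v\in\Pi_M\big\}=[a,b],
\end{equation}
whose endpoints may be infinite. Solving the inequalities in
\eqref{eq:cone} for $r$ gives the usual formulas for the truncation limits
$a,b$. The TG statistic at the value $\mu$ is
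\begin{equation}
\label{eq:tg}
T(y;M,v,\mu)=
\frac{\Phi\big((b-\mu)/\sigma\big)-\Phi\big((v^Ty-\mu)/\sigma\big)}
{\Phi\big((b-\mu)/\sigma\big)-\Phi\big((a-\mu)/\sigma\big)}.
\end{equation}
The case $a=b$ can occur with discrete errors, and we then set $T=1/2$.

\subsection{P-values and confidence intervals}

Given $\hat M(Y)=M$, the p-value for $H_0:v^T\theta=\mu$ is
$T(Y;M,v,\mu)$, and inverting it gives
\[
C_\alpha(Y;M,v)=\big\{\mu:\alpha/2\le T(Y;M,v,\mu)\le1-\alpha/2\big\}.
\]
For unconditional inference, one fixes a contrast $v_M$ for every
$M\in\cM$ and uses the one belonging to $\hat M=\hat M(Y)$. We write
\[
\cT=T\big(Y;\hat M,v_{\hat M},v_{\hat M}^T\theta\big)
\]
for the resulting statistic at the true value of its target. This is the
unconditional statistic of TRTW under their null hypothesis.

\section{The pivot in standard coordinates}
\label{sec:chords}

Write points of $\R^d$ as $z=(u,w)$, with $u\in\R$ and $w\in\R^{d-1}$. For
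$S\subseteq\R^d$, let $S_w=\{u:(u,w)\in S\}$. For a closed convex set $K$,
define
\begin{equation}
\label{eq:tau}
\tau_K(u,w)=\frac{\gamma_1\big(K_w\cap[u,\infty)\big)}{\gamma_1(K_w)},
\qquad (u,w)\in K,
\end{equation}
with $0/0=1/2$. This function is Borel by Fubini's theorem. After a change
of variables it is the TG statistic.

\begin{lemma}
\label{lem:reduce}
Let $X$ have rank $d$, and fix a model $M$ and a contrast $v$. Let the
columns of $O\in\R^{n\times d}$ be an orthonormal basis of $\col(X)$, the
first of them equal to $v$. Put
\[
Z=O^T\epsilon/\sigma,\qquad K=\{z:Q_M(\theta+\sigma Oz)\ge0\}.
\]
Then $\{Z\in\interior K\}\subseteq\{\hat M(Y)=M\}\subseteq\{Z\in K\}$, and
$T(Y;M,v,v^T\theta)=\tau_K(Z)$ whenever $Z\in K$.
\end{lemma}

The mean, the contrast, and the algorithm have all been absorbed into the
convex set $K$. It is therefore enough to have a bound that does not depend
on $K$. Convexity enters that bound through the following fact.

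\begin{lemma}
\label{lem:shell}
For every closed convex $K\subseteq\R^d$ and $\delta>0$, there are closed
convex sets $K^-\subseteq K\subseteq K^+$ with
$\gamma(K^+\setminus K^-)\le2d\delta$ such that, whenever
$\|z-z'\|\le\delta$,
\[
z\in K^-\implies z'\in K,\qquad\text{and}\qquad
z\in K\implies z'\in K^+.
\]
\end{lemma}

The next inequality is the main step.

\begin{lemma}
\label{lem:key}
Let $K\subseteq\R^d$ be closed and convex, let $Z\in\R^d$ be any random
vector, and let $E$ be an event with
$\{Z\in\interior K\}\subseteq E\subseteq\{Z\in K\}$. Then for all
$t\in[0,1]$,
\[
t\,\P(E)-7d\,\rho(Z)\;\le\;\P\big(E,\,\tau_K(Z)<t\big)\;\le\;
\P\big(E,\,\tau_K(Z)\le t\big)\;\le\;t\,\P(E)+7d\,\rho(Z).
\]
\end{lemma}

Under normal errors $\rho(Z)=0$. The exact result of \citet{lee2016} and
\citet{ttlt2016} for these contrasts is thus a special case of Lemmas
\ref{lem:reduce} and \ref{lem:key}, and we do not need it as an input.

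\section{Asymptotic theory}
\label{sec:asymptotics}

We keep the design conditions of TRTW: as $n\to\infty$,
\begin{equation}
\label{eq:design}
\frac1nX^TX\to\Sigma\ \text{ with $\Sigma$ nonsingular},
\qquad\text{and}\qquad
\max_{i=1,\ldots,n}\frac{\|x_i\|}{\sqrt n}\to0.
\end{equation}
We consider only $n$ large enough that $X$ has rank $d$.

\subsection{A nonparametric family of distributions}

Let $\cE$ be the set of all distributions on $\R$ with mean zero and
variance $\sigma^2$. The error distribution ranges over a nonempty class
$\cF\subseteq\cE$ satisfying
\begin{equation}
\label{eq:ui}
\lim_{L\to\infty}\;\sup_{F\in\cF}\;\int_{|s|>L}s^2\,dF(s)=0.
\end{equation}
Any single $F\in\cE$ qualifies, as does any class with a bounded absolute
moment of some order greater than two. TRTW take $\cF=\cE$; Section
\ref{sec:negative} shows that this cannot be done.

The conditional result involves two more conditions, both inherited from
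TRTW. First, for a constant $B$, the mean ranges over
\[
\Theta_n=\big\{\theta\in\R^n:\|X^T\theta/\sqrt n\|_\infty\le B\big\}.
\]
TRTW require $X^T\theta/\sqrt n$ to converge uniformly to limits in a
bounded cube, so for a suitable $B$ their class lies in $\Theta_n$ for all
large $n$. Second, the model conditioned on must be {\it nondegenerate}. By
this we mean that there is an open ball $D\subseteq\R^d$ such that, for all
large $n$,
\begin{equation}
\label{eq:nondeg}
X^Ty/\sqrt n\in D\implies\hat M(y)=M.
\end{equation}

\begin{remark}
Some condition on $M$ is unavoidable, since certain sign patterns have
probability zero. TRTW impose theirs through their Lemma 6, whose
conditions their theorem assumes. They write $Q_My=A_nX^Ty/\sqrt n$ and
require that $A_n\to A$, where $\{z:Az\ge0\}$ has nonempty interior. Their
proof uses this in the form that $\{z:Az>0\}$ carries the limiting
conditional law, so that $Az_0>0$ for some $z_0$. In that case $A_nz>0$ on
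a fixed ball around $z_0$ for all large $n$, and \eqref{eq:nondeg} holds.
\end{remark}

\subsection{Uniform convergence results}

Let $O$ be any matrix whose columns form an orthonormal basis of $\col(X)$,
and define
\[
\delta_n=\sup_{F\in\cF}\;\rho\big(O^T\epsilon/\sigma\big).
\]
By orthogonal invariance, $\delta_n$ does not depend on the choice of $O$.
It involves neither the mean nor the selection procedure.

\begin{lemma}
\label{lem:clt}
Under \eqref{eq:design} and \eqref{eq:ui}, $\delta_n\to0$.
\end{lemma}

Together with Section \ref{sec:chords}, this gives the theorem of TRTW.

\begin{theorem}
\label{thm:pivot}
Assume \eqref{eq:model}, \eqref{eq:design}, and \eqref{eq:ui}, and let
$\hat M=\hat M(Y)$ be selected by $k$ steps of FS, LAR, or the lasso.

\smallskip\noindent
(a) For every nondegenerate model $M$ and every sequence of contrasts $v$,
\begin{gather*}
\lim_{n\to\infty}\;\sup_{\theta\in\Theta_n}\;\sup_{F\in\cF}\;
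\sup_{t\in[0,1]}\;
\Big|\P\Big(T(Y;M,v,v^T\theta)\le t\,\Big|\,\hat M=M\Big)-t\Big|=0,\\
\lim_{n\to\infty}\;\sup_{\theta\in\Theta_n}\;\sup_{F\in\cF}\;
\sup_{\alpha\in[0,1]}\;
\Big|\P\Big(v^T\theta\in C_\alpha(Y;M,v)\,\Big|\,\hat M=M\Big)
-(1-\alpha)\Big|=0.
\end{gather*}
(b) For every choice of contrasts $v_M$, $M\in\cM$,
\begin{gather*}
\sup_{\theta\in\R^n}\;\sup_{F\in\cF}\;\sup_{t\in[0,1]}\;
\big|\P(\cT\le t)-t\big|\;\le\;7d\,|\cM|\,\delta_n\to0,\\
\sup_{\theta\in\R^n}\;\sup_{F\in\cF}\;\sup_{\alpha\in[0,1]}\;
\Big|\P\Big(v_{\hat M}^T\theta\in C_\alpha(Y;\hat M,v_{\hat M})\Big)
-(1-\alpha)\Big|\;\le\;14d\,|\cM|\,\delta_n\to0.
\end{gather*}
\end{theorem}

\begin{remark}
The proof bounds the two errors in part (a) by $7d\,\delta_n/\P(\hat M=M)$
and twice this quantity, for every $\theta$ and every model of positive
probability. The bound on $\theta$ and condition \eqref{eq:nondeg} serve
only to keep the denominator away from zero. Part (b) needs neither, and it
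uses \eqref{eq:design} only to ensure that the largest leverage
$\max_ix_i^T(X^TX)^{-1}x_i$ tends to zero.
\end{remark}

\section{A negative result without uniform integrability}
\label{sec:negative}

In Appendix A.5 of TRTW, the Lindeberg condition is deduced from
$\max_i\|x_i\|/\sqrt n\to0$ alone. This is valid for a fixed $F$, but a
uniform statement must allow $F$ to change with $n$. The gap cannot be
closed by a different argument.

\begin{theorem}
\label{thm:negative}
(a) For every $n$, every $X$ and $\theta$, and every choice of contrasts,
\[
\sup_{F\in\cE}\;\sup_{t\in[0,1]}\;\big|\P(\cT\le t)-t\big|
\ge\frac12\Big(1-\frac1n\Big).
\]
(b) Let $\cF\subseteq\cE$. Take $d=k=1$, $X=(1,\ldots,1)^T$, and
$v=X/\sqrt n$. If the first limit in Theorem \ref{thm:pivot}(a) holds for
both models (both are nondegenerate), even just at $\theta=0$, then $\cF$
satisfies \eqref{eq:ui}.
\end{theorem}

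Hence the conclusions of Theorem \ref{thm:pivot} hold for all designs
obeying \eqref{eq:design} if and only if $\cF$ satisfies \eqref{eq:ui}. The
results of TRTW on unknown variance invoke their theorem only for errors
with bounded fourth moments, so this gap does not affect them.

\section{Discussion}

We have derived the asymptotic validity of the TG pivot from a perturbation
bound that is the same for all convex selection regions. Because the bound
does not depend on the region, we never have to follow the region or the
pivot as $n$ grows. The proof used nothing about FS, LAR, or the lasso
beyond the convexity of their selection events and the fact that these
depend on $Y$ only through $X^TY$.

The factor $d\,|\cM|$ is crude, and we have not tried to improve it. The
argument is meant for fixed $d$. For growing dimension, see the positive
results of \citet{tian2017} and the counterexample in Section 7 of TRTW.

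\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:reduce}}

Let $z(y)=O^T(y-\theta)/\sigma$, so that $Z=z(Y)$. The rows of $Q_M$ lie in
$\col(X)$, so $Q_M=Q_MOO^T$ and $Q_My=Q_M(\theta+\sigma Oz(y))$. Thus
$\Pi_M$ is the preimage of $K$ under the continuous map $z(\cdot)$, and the
inclusions follow from \eqref{eq:cone}. Write $Z=(u,w)$, where
$u=(v^TY-v^T\theta)/\sigma$. The map $z(\cdot)$ sends $Y+(r-v^TY)v$ to
$((r-v^T\theta)/\sigma,\,w)$. Hence $K_w=([a,b]-v^T\theta)/\sigma$, and
\eqref{eq:tg} at $\mu=v^T\theta$ is \eqref{eq:tau}. \qed

\subsection{Proof of Lemma \ref{lem:shell}}

Let $I_j=[-\delta,\delta]e_j$. Starting from $K^{+,0}=K^{-,0}=K$, define
the closed convex sets
\[
K^{+,j}=K^{+,j-1}+I_j,\qquad K^{-,j}=\{z:z+I_j\subseteq K^{-,j-1}\},
\qquad j=1,\ldots,d.
\]
On each line parallel to $e_j$, the $j$th step lengthens or shortens an
interval by at most $\delta$ at each end. The standard normal density is
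less than $1/2$, so by Fubini's theorem each of the $2d$ steps changes the
$\gamma$-measure by at most $\delta$. Take $K^\pm=K^{\pm,d}$. Then
$K^+=K+[-\delta,\delta]^d$ and
$K^-=\{z:z+[-\delta,\delta]^d\subseteq K\}$, which gives the two
implications. \qed

\subsection{Proof of Lemma \ref{lem:key}}

Fix $\delta>\rho(Z)$, take $K^\pm$ from Lemma \ref{lem:shell}, and let
$R=\{z\in K:\tau_K(z)\le t\}$. Suppose $(u,w)\in R^\delta\cap K^-$, and
pick $(u',w')\in R$ within distance $\delta$ of it. Since
$\|w-w'\|\le\delta$, we have $K^-_w\subseteq K_{w'}\subseteq K^+_w$. Since
also $|u-u'|\le\delta$,
\begin{equation}
\label{eq:compare}
\gamma_1\big(K^-_w\cap[u,\infty)\big)
\;\le\;\gamma_1\big(K_{w'}\cap[u',\infty)\big)+\delta
\;\le\;t\,\gamma_1(K_{w'})+\delta
\;\le\;t\,\gamma_1(K^+_w)+\delta.
\end{equation}
For fixed $w$, let $u$ decrease to the infimum of the section
$(R^\delta\cap K^-)_w$, if this is nonempty. Then \eqref{eq:compare} shows
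that the section has $\gamma_1$-measure at most $t\gamma_1(K^+_w)+\delta$.
Integrating over $w$ gives $\gamma(R^\delta\cap K^-)\le t\gamma(K^+)+\delta$.
The rest of $R^\delta$ lies in $K^+\setminus K^-$, so by
\eqref{eq:prokhorov},
\[
\P\big(E,\,\tau_K(Z)\le t\big)\le\P(Z\in R)\le\gamma(R^\delta)+\delta
\le t\,\gamma(K^+)+(2d+2)\delta.
\]
Next, the $\delta$-neighborhood of the complement of $\interior K$ is
disjoint from $K^-$. Applying \eqref{eq:prokhorov} to that complement,
\[
\P(E)\ge\P(Z\in\interior K)\ge\gamma(K^-)-\delta
\ge\gamma(K^+)-(2d+1)\delta.
\]
Combining the last two displays and letting $\delta\downarrow\rho(Z)$
proves the upper bound, as $4d+3\le7d$.

For the lower bound, reflect the first coordinate of both $K$ and $Z$. This
preserves $\rho(Z)$ and turns $\tau_K(Z)$ into $1-\tau_K(Z)$. The upper
bound at level $1-t$ then reads
$\P(E,\,\tau_K(Z)\ge t)\le(1-t)\P(E)+7d\,\rho(Z)$. Subtract this from
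$\P(E)$. \qed

\subsection{Proof of Lemma \ref{lem:clt}}

The rows $o_i$ of $O$ satisfy $\sum_i\|o_i\|^2=d$, and by
\eqref{eq:design},
$h_n=\max_i\|o_i\|^2=\max_ix_i^T(X^TX)^{-1}x_i\to0$. Take any sequence
$F_n\in\cF$. The vectors $\xi_i=o_i\epsilon_i/\sigma$ are independent and
centered, with covariances summing to $O^TO=I$. The sum in
\eqref{eq:lindeberg} is at most
\[
\frac d{\sigma^2}\,\sup_{F\in\cF}\int_{|s|>c\sigma/\sqrt{h_n}}s^2\,dF(s),
\]
which tends to zero by \eqref{eq:ui}. So $\rho(O^T\epsilon/\sigma)\to0$
along every sequence $F_n$, and in particular along one that comes within
$1/n$ of the supremum $\delta_n$. \qed

\subsection{Proof of Theorem \ref{thm:pivot}}

Apply Lemma \ref{lem:key} to the $K$ and $Z$ of Lemma \ref{lem:reduce},
with $E=\{\hat M=M\}$. For every $M$, $v$, $\theta$, and $F\in\cF$, we get
\begin{gather*}
\Big|\P\big(\hat M=M,\;T(Y;M,v,v^T\theta)\le t\big)-t\,\P(\hat M=M)\Big|
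\le7d\,\delta_n,\\
\Big|\P\big(\hat M=M,\;v^T\theta\in C_\alpha(Y;M,v)\big)
-(1-\alpha)\,\P(\hat M=M)\Big|\le14d\,\delta_n.
\end{gather*}
The second line is the difference of the bounds for $\{T\le1-\alpha/2\}$
and $\{T<\alpha/2\}$. By Lemma \ref{lem:clt}, $\delta_n\to0$. Summing over
$M$, with $v=v_M$, proves (b).

Dividing by $\P(\hat M=M)$ proves (a), provided this probability is bounded
away from zero over $\Theta_n$ and $\cF$ for large $n$. If it were not,
then along a subsequence we could choose $\theta\in\Theta_n$ and
$F_n\in\cF$ with $\P(\hat M=M)\to0$ and $X^T\theta/\sqrt n\to\eta$ for some
$\eta$. Taking $O=X(X^TX)^{-1/2}$ in Lemma \ref{lem:clt},
\[
X^TY/\sqrt n=X^T\theta/\sqrt n+(X^TX/n)^{1/2}\,O^T\epsilon
\]
would converge in distribution to $N(\eta,\sigma^2\Sigma)$. This law gives
positive mass to the open ball $D$ in \eqref{eq:nondeg}, so
$\liminf\P(\hat M=M)>0$ along the subsequence, a contradiction. \qed

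\subsection{Proof of Theorem \ref{thm:negative}}

For (a), let $F$ put mass $1/(2n^2)$ at each of $\pm\sigma n$ and the rest
at zero. Then $F\in\cE$ and $\P(Y=\theta)\ge1-1/n$. So $\cT$ has an atom of
mass at least $1-1/n$, and its distribution function differs from the
uniform one by at least half this amount in supremum norm.

For (b), take any sequence $F_n\in\cF$, and let
$Z_n=\sum_i\epsilon_i/(\sigma\sqrt n)$ and $G\sim N(0,1)$. The two models
record the sign of $Z_n$. The TG statistic is $2-2\Phi(Z_n)$ under the
positive model and $1-2\Phi(Z_n)$ under the negative one. By hypothesis,
then, the two conditional laws of $Z_n$ converge to those of $|G|$ and
$-|G|$. Along any subsequence on which the probability of the positive
model has a limit $p$, the law of $Z_n$ converges to a mixture with mean
$(2p-1)\E|G|$. Since $\E Z_n=0$ and $\E Z_n^2=1$, this mean is zero, so
$p=1/2$. Therefore $Z_n$ converges in distribution to $G$.

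We now use Feller's converse \citep[Theorem 5.12]{kallenberg2002}: for
independent centered real summands whose variances sum to one and tend to
zero uniformly, convergence of the sum to $N(0,1)$ implies
\eqref{eq:lindeberg}. With $c=1$ this gives
$\int_{|s|>\sigma\sqrt n}s^2\,dF_n(s)\to0$. The sequence $F_n$ was
arbitrary and the integral in \eqref{eq:ui} is monotone in $L$, so
\eqref{eq:ui} holds. \qed

\end{document}
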